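\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\mc}{\mathcal}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the Heckel--Riordan bound for
rainbow connection number $r$ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rainbow connection number} $\rc(G)$ is the least number of colours
with which the edges of $G$ can be coloured so that any two vertices are the
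ends of a path without repeated colours. For fixed $r\ge3$, Heckel and Riordan
conjectured the location of the sharp threshold for $\rc(G)\le r$ in the
binomial random graph, and proved the corresponding upper bound. We give a short
proof of their theorem. The complete graph is coloured before the random graph
is sampled, and one application of Janson's inequality replaces the
neighbourhood explorations of the original argument.
\end{abstract}

\section{Introduction}

A path in an edge-coloured graph is \emph{rainbow} if its edges have distinct
colours. Chartrand, Johns, McKeon and Zhang \cite{CJMZ} defined the
\emph{rainbow connection number} $\rc(G)$ as the least number of colours in an
edge colouring of $G$ that provides a rainbow path between any two vertices.
It is never smaller than the diameter of $G$.

We consider the random graph $\Gnp$, obtained from the complete graph $K_n$ by
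keeping each edge independently with probability $p$. An event holds
\emph{with high probability} (whp) if its probability tends to $1$ as
$n\to\infty$. Logarithms are natural.

For fixed $r\ge2$, Bollob\'as \cite{Bol} located the sharp threshold for
diameter at most $r$ at $n^{r-1}p^r=2\log n$. The threshold for $\rc(G)\le r$
has the same order of magnitude, by results of Caro, Lev, Roditty, Tuza and
Yuster \cite{CLRTY} for $r=2$ and of He and Liang \cite{HL} for all $r$. Heckel
and Riordan \cite{HR2} showed that for $r=2$ the two properties whp appear at
the same step of the random graph process. For larger $r$ they predicted that
the thresholds differ.

\begin{conjecture}[Heckel and Riordan \cite{HR}]\label{conj}
For each integer $r\ge3$, the property $\rc(G)\le r$ has a sharp threshold at
$n^{r-1}p^r=C\log n$, where $C=r^{r-2}/(r-2)!$.
\end{conjecture}

The main result of \cite{HR} is the upper bound in this conjecture, and our
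purpose is to prove it more simply.

\begin{theorem}[Heckel and Riordan \cite{HR}]\label{main}
Let the integer $r\ge3$ and the real number $\epsilon>0$ be fixed, and put
\[
 C=\frac{r^{r-2}}{(r-2)!},\qquad
 p=\frac{(C(1+\epsilon)\log n)^{1/r}}{n^{1-1/r}} .
\]
Then $G\sim\Gnp$ satisfies $\rc(G)=r$ whp.
\end{theorem}

We keep the plan of \cite{HR}, the only earlier proof known to us: start from a
random-like colouring, and repair the \emph{dangerous} pairs of vertices, those
with few rainbow paths, along edge-disjoint paths. The configuration excluded by
our Lemma~\ref{mainlemma} is also a variant of theirs. Most of the work in
\cite{HR} goes into showing that several pairs are unlikely to be dangerous at
once, given that such a configuration is present. This is done by growing
disjoint rainbow trees, treating odd and even $r$ separately, and extracting
internally disjoint paths. Another exploration supplies many uncoloured paths
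between every two vertices.

Three changes make these steps unnecessary. First, we fix a colouring of $K_n$
in advance. Being dangerous is then a decreasing event, so conditioning on a
configuration costs nothing. Second, we call a pair dangerous if a few edge
deletions destroy its rainbow paths. With this definition a single short
estimate, Lemma~\ref{fragile}, does the work of both explorations. Third, we
choose the configuration to consist of edge-disjoint pieces, so that its
expected number of copies is bounded by a product.

The tools behind Lemma~\ref{fragile} are standard. Its thinning step is the
sprinkling argument of Aizenman, Chayes, Chayes, Fr\"ohlich and Russo
\cite{ACCFR} (see also \cite[Section~2.6]{Gri}), which we prove in the form
needed. The use of Janson's inequality for subgraphs with prescribed roots is
familiar from work of Spencer \cite{Spe}.

\section{Proof of Theorem \ref{main}}

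Section~\ref{prelim} sets up notation and states the two textbook inequalities
that we use. In Section~\ref{general} we choose the colouring of $K_n$ and bound
the probability that a family of paths is easy to destroy.
Section~\ref{mainsec} excludes the one configuration that could obstruct the
repairs, and Section~\ref{completing} carries them out.

\subsection{Preliminaries}\label{prelim}

From now on $r$, $\epsilon$, $p$ and $G$ are as in Theorem~\ref{main}, and $n$
is large. A \emph{pair} is a set of two distinct vertices. An \emph{$r$-path}
is a path with $r$ edges, and it \emph{joins} the pair formed by its ends. All
asymptotic estimates are uniform over the vertices, paths and families of paths
involved. Write
\[
 \lambda=n^{r-1}p^r=C(1+\epsilon)\log n,\qquad \rho=\frac{r!}{r^r}.
\]
We have $C=\prod_{i=1}^{r-2}(r/i)>2$ and $C\rho=1-1/r$. Since
$p=n^{-(1-1/r)+o(1)}$, it follows that
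\begin{equation}\label{parameters}
 e^{-\lambda}\le n^{-2-2\epsilon}
 \qquad\text{and}\qquad
 e^{-\rho\lambda}\le p^{1+\epsilon+o(1)}.
\end{equation}
Note also that $np\ge n^{1/r}$ exceeds every fixed power of $\lambda$.

The following bounds are in \cite[Theorems 2.1 and 2.18]{JLR}.

\begin{lemma}[Chernoff bound]\label{chernoff}
A binomial random variable $X$ with mean $\mu>0$ satisfies
$\Pb(X\le\mu-t)\le e^{-t^2/(2\mu)}$ for all $t\ge0$.
\end{lemma}

\begin{lemma}[Janson's inequality]\label{janson}
Let $\mc A$ be a family of sets of edges of $K_n$, and let $0<q<1$. Put
$\mu=\sum_{A\in\mc A}q^{|A|}$ and $\Delta=\sum q^{|A\cup B|}$, the latter sum
being over ordered pairs of distinct $A,B\in\mc A$ with $A\cap B\ne\emptyset$.
Then $\mc G(n,q)$ contains no member of $\mc A$ with probability at most
$e^{-\mu+\Delta/2}$.
\end{lemma}

\subsection{General observations}\label{general}

\begin{lemma}\label{colouring}
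There is an $r$-colouring $\chi$ of the edges of $K_n$ in which every pair is
joined by at least $(\rho-o(1))n^{r-1}$ rainbow $r$-paths.
\end{lemma}

\begin{proof}
Choose the colours independently and uniformly. For vertices $x\ne y$ and
colours $a,b$, the number of $z$ with $\chi(xz)=a$ and $\chi(zy)=b$ is binomial
with mean $(n-2)/r^2$. By Lemma~\ref{chernoff} with $t=n^{2/3}$ and a union
bound, there is a $\chi$ for which all these numbers are at least
$(1-o(1))n/r^2$. Summing over $b$, each vertex lies in at least $(1-o(1))n/r$
edges of each colour.

Given $v\ne w$ and one of the $r!$ orders of the colours, build a path
$vx_1\dots x_{r-1}w$ showing the colours in that order. There are at least
$(1-o(1))n/r$ choices for each of $x_1,\dots,x_{r-2}$ in turn, and then at least
$(1-o(1))n/r^2$ choices for $x_{r-1}$.
\end{proof}

Fix such a colouring $\chi$, so that only $G$ is random. Say that a family
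$\mc A$ of $r$-paths in $K_n$ is \emph{$k$-fragile} if we can delete at most
$k$ edges from $G$ so that no member of $\mc A$ is contained in what remains.

\begin{lemma}\label{fragile}
Fix positive integers $k$ and $m$. If $\mc A$ is a family of $r$-paths in $K_n$
that between them join at most $m$ pairs, then
\[
 \Pb(\mc A\text{ is $k$-fragile})\le n^{o(1)}\exp(-|\mc A|p^r).
\]
\end{lemma}

\begin{proof}
Delete each edge of $G$ independently with probability $\delta=1/\log n$,
leaving $G'\sim\mc G(n,(1-\delta)p)$. Given any $G$ for which $\mc A$ is
$k$-fragile, a set of at most $k$ edges witnessing this is deleted with
probability at least $\delta^k$. So by Lemma~\ref{janson} applied to $G'$,
\[
 \delta^k\,\Pb(\mc A\text{ is $k$-fragile})
 \le\Pb(G'\text{ contains no member of }\mc A)\le e^{-\mu+\Delta/2}.
\]
Here $\delta^{-k}=n^{o(1)}$, and as $|\mc A|p^r\le m\lambda=O(\log n)$, we have
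$\mu=(1-\delta)^r|\mc A|p^r=|\mc A|p^r-O(1)$.

To bound $\Delta$, fix $P\in\mc A$ and let $P'\in\mc A$ share exactly $j$ edges
with $P$, where $1\le j\le r-1$. Pick an edge $e$ of $P'$ that is not on $P$,
and map each shared edge to its end nearer to $e$ along $P'$. This gives $j$
distinct inner vertices of $P'$ that lie on $P$. There are at most $m$ choices
for the pair joined by $P'$, and hence $O(n^{r-1-j})$ choices for $P'$. Thus
\[
 \Delta\le|\mc A|p^r\sum_{j=1}^{r-1}O(n^{r-1-j}p^{r-j})
 =O\Big(\frac{\lambda^2}{np}\Big)=o(1).\qedhere
\]
\end{proof}

\subsection{The main lemma}\label{mainsec}

Put $L=\lceil5/\epsilon\rceil$ and $K=r^2L$. For a pair $f$, let $\mc P_f$ be
the family of all $r$-paths in $K_n$ joining $f$, and let
$\mc R_f\subseteq\mc P_f$ consist of those that are rainbow under $\chi$. Call
$f$ \emph{dangerous} if $\mc R_f$ is $K$-fragile.

\begin{lemma}\label{mainlemma}
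Whp both of the following hold.
\begin{enumerate}[(a)]
\item No family $\mc P_f$ is $K$-fragile.
\item There are no $r$-paths $P_1,Q_1,\dots,P_L,Q_L$ in $G$ such that
 \begin{enumerate}[(i)]
 \item all the $P_i$ join the same pair, and each $P_i$ shares an edge with
 $Q_i$;
 \item the $L$ graphs $P_i\cup Q_i$ are pairwise edge-disjoint;
 \item the $Q_i$ join $L$ distinct dangerous pairs.
 \end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\mc P_f|=(1-o(1))n^{r-1}$, Lemma~\ref{fragile} and \eqref{parameters}
show that $\mc P_f$ is $K$-fragile with probability $o(n^{-2})$. This proves
(a).

For (b), first fix distinct pairs $f_1,\dots,f_L$. If all are dangerous, then
the disjoint union $\mc R_{f_1}\cup\dots\cup\mc R_{f_L}$ is $KL$-fragile. By
Lemmas~\ref{colouring} and~\ref{fragile} and \eqref{parameters},
\begin{equation}\label{joint}
 \Pb(f_1,\dots,f_L\text{ are all dangerous})
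 \le n^{o(1)}e^{-L(\rho-o(1))\lambda}\le p^{(1+\epsilon)L+o(1)}.
\end{equation}
The same bound holds conditional on $H\subseteq G$, for any fixed graph
$H\subseteq K_n$. Indeed, this conditioning amounts to adding the edges of $H$
to $G$, and adding edges cannot make a pair dangerous.

Next fix a pair $f$ and a path $P\in\mc P_f$. An $r$-path that shares exactly
$j\ge1$ edges with $P$ has at least $j+1$ vertices on $P$, so $K_n$ contains
$O(n^{r-j})$ such paths. Summing over $P\in\mc P_f$ and over all $r$-paths $Q$
in $K_n$ sharing an edge with $P$, we get
\begin{equation}\label{piece}
 \sum_{P,Q}p^{|E(P\cup Q)|}
 \le\lambda\sum_{j=1}^{r}O\big((np)^{r-j}\big)=O(\lambda^2/p).
\end{equation}

Now take a union bound over the sequences $P_1,Q_1,\dots,P_L,Q_L$ in $K_n$ that
satisfy (i) and (ii) and in which the $Q_i$ join distinct pairs. By (ii), such a
sequence is present in $G$ with probability $\prod_i p^{|E(P_i\cup Q_i)|}$.
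Given that it is present, \eqref{joint} bounds the probability of (iii). There
are fewer than $n^2$ choices for the pair in (i), so by \eqref{piece} the
probability that (b) fails is at most
\[
 n^2\cdot O\big((\lambda^2/p)^L\big)\cdot p^{(1+\epsilon)L+o(1)}
 =n^{2+o(1)}p^{\epsilon L}.
\]
This tends to $0$, because $\epsilon L\ge5$ and $p\le n^{-1/2+o(1)}$.
\end{proof}

\subsection{Completing the proof}\label{completing}

Two given vertices are at distance less than $r$ in $G$ with probability at most
$\sum_{j=1}^{r-1}n^{j-1}p^j=O(\lambda/(np))=o(1)$, so whp $\rc(G)\ge r$. It
remains to show that $\rc(G)\le r$ whenever (a) and (b) of
Lemma~\ref{mainlemma} hold.

Let $\mc Q$ be a maximal family of edge-disjoint $r$-paths in $G$ that join
distinct dangerous pairs. Give each path in $\mc Q$ all $r$ colours, and colour
the other edges of $G$ according to $\chi$. Suppose that some pair $f$ is not
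joined by a rainbow path in this colouring. Set $\mc A=\mc P_f$ if $f$ is
dangerous, and $\mc A=\mc R_f$ otherwise. By (a) or by definition, $\mc A$ is
not $K$-fragile.

Every member of $\mc A$ contained in $G$ shares an edge with a path in $\mc Q$.
If $f$ is dangerous, this follows from maximality, since no path in $\mc Q$
joins $f$. If $f$ is not dangerous, it holds because a member of $\mc R_f$ in
$G$ sharing no edge with these paths would still be rainbow.

Partition $E(G)$ into \emph{blocks}: the edge sets of the paths in $\mc Q$, and
the remaining single edges. The blocks containing an edge of a given $r$-path
have at most $r^2$ edges in total. As $\mc A$ is not $r^2L$-fragile, we can
choose $P_1,\dots,P_L\in\mc A$ in $G$ one at a time, each avoiding all blocks
that contain an edge of an earlier one. For each $i$, pick $Q_i\in\mc Q$ sharing
an edge with $P_i$. No block contains edges of two different $P_i$, so the $Q_i$
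are distinct and the graphs $P_i\cup Q_i$ are pairwise edge-disjoint. These
paths satisfy (i)--(iii), contradicting (b). \qed

\begin{remark}
The values of $C$ and $\rho$ matter only through \eqref{parameters} and
Lemma~\ref{colouring}. So for any $r\ge2$ and any constant $\rho>0$ for which
the conclusion of Lemma~\ref{colouring} holds, the same proof gives
Theorem~\ref{main} with $C=\max\{2,(1-1/r)/\rho\}$. For $r=2$ and $\rho=1/2$,
this recovers the sharp constant $C=2$ from \cite{HR2}.
\end{remark}

\end{document}
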